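\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand\Z{\mathbb Z}
\newcommand\R{\mathbb R}
\newcommand\F{\mathbb F}
\newcommand\x{\mathbf x}
\newcommand\y{\mathbf y}
\newcommand\m{\mathfrak m}
\newcommand\CC{\mathcal C}
\newcommand\HH{\mathcal H}
\newcommand\HFKa{\widehat{\mathrm{HFK}}}
\newcommand\HFLa{\widehat{\mathrm{HFL}}}
\newcommand\CFKm{\mathit{CFK}^-}
\newcommand\CFLm{\mathit{CFL}^-}
\DeclareMathOperator{\Lin}{Lin}

\begin{document}

\title[A single-exponential description of the knot Floer complex]{A single-exponential combinatorial description of the knot Floer complex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider grid diagrams on square-tiled surfaces. A link in the one-skeleton of a closed oriented three-manifold with $t$ tetrahedra has such a diagram with $O(t)$ vertices, and counting empty rectangles gives its link Floer homology from $2^{O(t)}$ generators. For a knot or link in the three-sphere with $c$ crossings, we recover the full filtered Floer complex from the rectangles containing at most one dot in a diagram of an auxiliary alternating link. This computes the full complex in time $2^{O(c)}$, in place of the factorial time required by toroidal grids. Both size bounds are optimal up to the constant in the exponent.
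\end{abstract}

\maketitle

\section{Introduction}

The knot Floer complex $\CFKm(K)$ of a knot $K\subset S^3$ is a filtered chain complex over $\F[U]$, where $\F=\Z/2\Z$, defined by counting holomorphic disks \cite{Knots,Rasmussen}. It determines the knot Floer homology $\HFKa(K)$, many concordance invariants, and the Heegaard Floer homology of all surgeries on $K$. Manolescu, Ozsv\'ath and Sarkar \cite[Theorems 1.1 and 3.3]{MOS} showed that $\HFKa(K)$ and $\CFKm(K)$ can be found by counting empty rectangles in a toroidal grid diagram. A grid of size $n$ has $n!$ generators, and a prime alternating knot with crossing number $c$ requires $n\geq c+2$ (see \cite{BaePark}). The problem of finding a more efficient description was raised in \cite{MOS}, and again in \cite[Section 6]{Survey}.

Much has been done for the simpler versions of the theory. Beliakova \cite{Beliakova} and Droz \cite{Droz} reduced the grid complex; see also \cite{LSV}. Models of exponential size in $c$ come from the cube of resolutions \cite{Cube} and from spanning trees \cite{BaldwinLevine}. The bordered method of Ozsv\'ath and Szab\'o \cite{Matchings} is the most effective. It gives the quotient usually written $UV=0$, in which disks crossing both basepoints are discarded; algebras aimed at the full complex are studied in \cite{Pong}. For the full complex we know of no earlier single-exponential algorithm. In other three-manifolds the hat groups are computable \cite{SW,OSS,LOT}, but we know of no earlier bound that is single-exponential in the size of a triangulation.

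We prove both bounds here, and in both cases the only objects counted are empty rectangles. We begin with the diagrams.

Let $\Sigma$ be a closed, connected, oriented surface with two non-empty families of oriented circles, called \emph{horizontal} and \emph{vertical}. The circles in each family are disjoint, and the two families meet positively, at points called \emph{vertices}. We require that they cut $\Sigma$ into disks, called \emph{cells}. The number of corners of a cell is then a multiple of four. The components of the complement of the horizontal circles are the \emph{rows}, and \emph{columns} are defined likewise. A \emph{tiled grid diagram} $\Gamma$ consists of these data, together with white dots, black dots and stars placed in distinct cells, such that:
\begin{itemize}
\item all rows and columns are planar surfaces;
\item the markings in each row, and in each column, are either one white and one black dot, or a single star;
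\item every cell which is not a square contains a star.
\end{itemize}
This is a multi-pointed Heegaard diagram for a closed oriented three-manifold $Y$. Joining the dots within the rows and within the columns, on opposite sides of $\Sigma$, gives an oriented link $L=L_1\cup\dots\cup L_\ell$ in $Y$. We write $w_1,\dots,w_k$ for the white dots, $k_i$ for the number of them on $L_i$, and $b$ for the number of stars. Toroidal grid diagrams are examples with $b=0$.

A \emph{generator} is a set of vertices with exactly one on each circle. An \emph{empty rectangle} from $\x$ to $\y$ is an embedded rectangle made of square cells, whose lower left and upper right corners form $\x\setminus\y$, whose other two corners form $\y\setminus\x$, and which contains no other point of $\x$. Let $C(\Gamma)$ be the $\F$-vector space on the generators, and let $\partial$ count the empty rectangles containing no marking.

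When $Y=S^3$, any two generators $\x,\y$ are joined by a two-chain $D$, and we define relative gradings by
\begin{align*}
M(\x)-M(\y)&=n_\x(D)+n_\y(D)+e(D)-2n_w(D)-2n_\star(D),\\
A_i(\x)-A_i(\y)&=n_{z,i}(D)-n_{w,i}(D),\\
\delta&=M-A_1-\dots-A_\ell .
\end{align*}
Here $n_\x(D)$ is the sum of the average multiplicities of $D$ at the points of $\x$, and $e$ assigns $1-m$ to a cell with $4m$ corners, as in Lipshitz's index formula \cite{Lipshitz}. The terms $n_w$ and $n_\star$ count all white dots and all stars, while $n_{w,i}$ and $n_{z,i}$ count the white and the black dots on $L_i$. Let $V_i$ and $W$ be two-dimensional vector spaces. We grade $V_i$ by $(M,A)=(0,0),(-1,-e_i)$, where $e_i$ is the $i$th basis vector, and $W$ by $(0,0),(-1,0)$.

For general $Y$, we let $\HFLa(Y,L)$ denote the sutured Floer homology of the exterior of $L$ with two meridional sutures on each boundary torus. This is $\HFKa$ for a null-homologous knot, and $\widehat{HF}(Y)$ for the unknot.

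\begin{theorem}\label{thm:hat}
Let $L$ be a non-empty oriented link in a closed, connected, oriented three-manifold $Y$. For every tiled grid diagram $\Gamma$ of $(Y,L)$,
\[
H_*(C(\Gamma),\partial)\cong \HFLa(Y,L)\otimes W^{\otimes b}\otimes\bigotimes_{i=1}^{\ell}V_i^{\otimes(k_i-1)} .
\]
For $Y=S^3$ the isomorphism respects the relative gradings.

If $L$ lies in the one-skeleton of a triangulation of $Y$ with $t$ tetrahedra, then a diagram $\Gamma$ with $O(t)$ vertices can be constructed in polynomial time. Its complex has $2^{O(t)}$ generators, and $\HFLa(Y,L)$ can be computed in time $2^{O(t)}$.
\end{theorem}

The full complex involves disks that cross the stars, and these need not be rectangles. Nevertheless, in $S^3$ rectangles suffice.

Let $K$ be a knot with a projection having $c\ge1$ crossings. Then $K$ is the first component of a link $L$ which has a connected alternating projection with at most $3c$ crossings (Lemma~\ref{lem:augment}). Let $\Gamma$ be a tiled grid diagram of $L$, with $w_1$ on $K$. Let $\Phi_j$ count the empty rectangles whose only marking is $w_j$, and let $\Psi$ count those whose only marking is one black dot. These maps commute with $\partial$ and preserve $\delta$. They therefore act on the subspace $H\subset H_*(C(\Gamma),\partial)$ of highest $\delta$-grading. Set
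\[
C^-(\Gamma,K)=H\otimes\F[U_1,\dots,U_k],\qquad
\partial^-=\Psi+\sum_{j=1}^k U_j\Phi_j .
\]
We grade this module by $M$ and filter it by $A_1$. Each $U_j$ lowers $M$ by two. It lowers $A_1$ by one if $w_j$ lies on $K$, and preserves $A_1$ otherwise.

\begin{theorem}\label{thm:full}
For every such $L$ and $\Gamma$, the pair $(C^-(\Gamma,K),\partial^-)$ is a chain complex. Up to overall shifts of $M$ and $A_1$, it is filtered chain homotopy equivalent over $\F[U_1]$ to the full knot Floer complex $\CFKm(K)$.

The diagram $\Gamma$ can be chosen with $O(c)$ vertices. A finitely generated model of $\CFKm(K)$ over $\F[U]$, with its absolute gradings, can be computed from the projection in time $2^{O(c)}$.
\end{theorem}

The same holds for links; see Theorem~\ref{thm:links}. Neither $2^{O(t)}$ nor $2^{O(c)}$ can be replaced by a subexponential bound on the number of generators; see Section~\ref{sec:sharp}.

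The idea behind Theorem~\ref{thm:full} is to enlarge the link until the differential becomes linear. The link Floer homology of an alternating link lies in one $\delta$-grading. It follows that its full complex is determined by the disks crossing at most one basepoint. This first-order information survives when we add stars and forbid disks to cross them, and with enough stars the diagram can be made small. The higher-order terms of $\CFKm(K)$ reappear when the auxiliary components are forgotten.

Several ingredients are due to others. The theorem on alternating links is from \cite{Links}, and the linearity it implies is familiar for knots; compare \cite{Petkova}. The maps $\Phi_j$ and $\Psi$ are the usual basepoint actions \cite{BaldwinLevine,Zemke}. Alternating augmentations were studied by Blair \cite{Blair}. Disks supported on squares were classified by Sarkar and Wang \cite{SW}. Ozsv\'ath, Stipsicz and Szab\'o \cite{OSS} used diagrams with many basepoints, one in each non-square region, and positive Heegaard diagrams go back to Hempel \cite{Hempel}. What we add is the linear bound on the size of the diagram, and the reduction of the full complex of an arbitrary link to first-order counts.

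Section~\ref{sec:algebra} reviews extra basepoints and carries out this reduction. Section~\ref{sec:small} constructs the small diagrams. Section~\ref{sec:proofs} proves the two theorems and records some variants, and Section~\ref{sec:examples} contains examples.

\medskip
\noindent\textbf{Further remarks.}
Our constants are large, and we have not tried to optimize them. For knots whose arc index is far below their crossing number, the toroidal grid may give a smaller model of the full complex. On the other hand, Proposition~\ref{prop:linear} can be combined with any method that computes link Floer complexes modulo quadratic terms.

The natural common strengthening of our theorems would compute the full complex of a link in an arbitrary three-manifold in time $2^{O(t)}$. We do not prove this: our argument needs alternating links, for which we have no substitute outside $S^3$. As in \cite{MOS}, all coefficients are in $\F$.

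\section{Extra basepoints and linear complexes}\label{sec:algebra}

In this section $L=L_1\cup\dots\cup L_\ell$ is an oriented link in $S^3$. We consider Heegaard diagrams $\HH$ for $L$ with basepoints $w_1,\dots,w_k$ and $z_1,\dots,z_k$ on $L$, where $w_1\in L_1$, and with \emph{free} basepoints $p_1,\dots,p_b$ off $L$. Each component of the complement of the $\alpha$-circles contains either one $w$ and one $z$, or one free basepoint. The same holds for the $\beta$-circles. In a tiled grid diagram, the three kinds of basepoints are the white dots, the black dots and the stars.

We assume that $\HH$ is \emph{admissible}. This means that a non-negative two-chain is zero if its boundary is a linear combination of $\alpha$- and $\beta$-circles and it vanishes at all the $w_j$ and $p_j$.

Let $R=\F[U_1,\dots,U_k,Z_1,\dots,Z_\ell]$, and let $\m\subset R$ be the ideal generated by the variables. Let $\CC(\HH)$ be the free module over $R[P_1,\dots,P_b]$ on the generators of $\HH$, with differential
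\[
\x\longmapsto\sum_{\y}\ \sum_{\substack{\phi\in\pi_2(\x,\y)\\ \mu(\phi)=1}}
\#\bigl(\mathcal M(\phi)/\R\bigr)\prod_jU_j^{n_{w_j}(\phi)}\prod_iZ_i^{n_{z,i}(\phi)}\prod_jP_j^{n_{p_j}(\phi)}\cdot\y .
\]
It has relative gradings $(M,A)\in\Z\times\Z^\ell$. The variable $U_j$ has degree $(-2,-e_i)$ when $w_j\in L_i$. The variables $Z_i$ and $P_j$ have degrees $(0,e_i)$ and $(-2,0)$, and the differential has degree $(-1,0)$. In particular, \emph{the differential and each variable of $R$ lower $\delta$ by one}.

Setting every $Z_i=1$ gives the usual multi-filtered complex. No information is lost, since the exponents of the $Z_i$ are determined by the Alexander gradings. When $k=\ell$ and $b=0$ we write $\CC(L)$; the corresponding filtered complex is $\CFLm(L)$. Up to graded homotopy equivalence, $\CC(\HH)$ depends only on the link and its basepoints.

We use the following known results.

\begin{proposition}\label{prop:known}
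Let $\HH_0$ be an admissible diagram for $L$ with the same basepoints $w_j,z_j$ as $\HH$ and no free basepoints.
\begin{enumerate}
\item[(a)] Over $R[P_1,\dots,P_b]$, the complex $\CC(\HH)$ is graded homotopy equivalent to the tensor product of $\CC(\HH_0)$ with the Koszul complex of the elements $P_1-U_1Z_1,\dots,P_b-U_1Z_1$.
\item[(b)] Over the subring of $R$ generated by the $Z_i$ and by one $U_j$ from each component, $\CC(\HH_0)$ is graded homotopy equivalent to $\CC(L)$. Moreover,
\[
H_*(\CC(\HH_0)/\m)\cong\HFLa(L)\otimes\bigotimes_iV_i^{\otimes(k_i-1)} .
\]
\item[(c)] If $L$ has a connected alternating projection, then $\HFLa(L)$ is supported in a single $\delta$-grading.
\end{enumerate}
\end{proposition}

Part (a) is \cite[Proposition 6.5]{Links}, applied $b$ times. That result is stated with $Z_i=1$, where a free stabilization gives the mapping cone of $P_j-U_1$; the factor $Z_1$ is forced by the Alexander grading. Part (b) is \cite[Propositions 2.3 and 2.5]{MOS}, and part (c) is \cite[Theorem 1.3]{Links}.

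Now let $\CC$ be any finitely generated, free, graded complex over $R$. Write its differential in a homogeneous basis as
\[
\partial_0+\sum_jU_j\Phi_j+\sum_iZ_i\Psi_i\pmod{\m^2},
\]
where $\partial_0,\Phi_j,\Psi_i$ are matrices over $\F$. The maps $\Phi_j$ and $\Psi_i$ commute with $\partial_0$ and preserve $\delta$. Define the \emph{linear part} of $\CC$ to be
\[
\Lin(\CC)=\Bigl(H_*(\CC/\m)\otimes R,\ \sum_jU_j\Phi_j+\sum_iZ_i\Psi_i\Bigr).
\]
The maps induced by $\Phi_j$ and $\Psi_i$ on homology are the components of the connecting homomorphism of
\[
0\longrightarrow\m\CC/\m^2\CC\longrightarrow\CC/\m^2\CC\longrightarrow\CC/\m\CC\longrightarrow0 .
\]
Hence $\Lin(\CC)$ depends, up to isomorphism, only on the homotopy type of $\CC/\m^2\CC$ over $R/\m^2$.

\begin{proposition}\label{prop:linear}
Suppose that $L$ has a connected alternating projection. Let $\CC'=\CC(\HH)/(P_1,\dots,P_b)$, and let $H$ be the subspace of $H_*(\CC'/\m)$ of highest $\delta$-grading. Then $\CC(\HH_0)$ is graded homotopy equivalent over $R$ to the summand $H\otimes R$ of $\Lin(\CC')$.
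\end{proposition}

\begin{proof}
Cancel arrows with coefficient $1$ in $\CC(\HH_0)$ until none remain. This gives a graded homotopy equivalent complex $\CC_{\min}$ whose differential has all its entries in $\m$. Its generators form a basis of $H_*(\CC(\HH_0)/\m)$. Each $V_i$ lies in $\delta$-grading zero, so by parts (b) and (c) of Proposition~\ref{prop:known} all these generators have the same $\delta$-grading. The differential and the variables all lower $\delta$ by one. Therefore every entry of the differential is a linear form, and
\[
\CC(\HH_0)\simeq\CC_{\min}=\Lin(\CC_{\min})\cong\Lin(\CC(\HH_0)).
\]

By part (a), $\CC'$ is homotopy equivalent to the tensor product of $\CC(\HH_0)$ with $b$ copies of the mapping cone of $U_1Z_1$. Since $U_1Z_1\in\m^2$,
\[
\CC'/\m^2\simeq\bigl(\CC(\HH_0)/\m^2\bigr)\otimes W^{\otimes b}.
\]
Thus $\Lin(\CC')\cong\Lin(\CC(\HH_0))\otimes W^{\otimes b}$. The part of $W^{\otimes b}$ of highest $\delta$-grading is one-dimensional, so $H\otimes R\cong\Lin(\CC(\HH_0))$.
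\end{proof}

The next two lemmas make this applicable to every link.

\begin{lemma}\label{lem:forget}
Let $K$ be a non-empty sublink of $L$. In $\CC(\HH_0)$, set $Z_i=1$ for every component $L_i$ not in $K$. The result is homotopy equivalent to $\CC(K)$, over the ring generated by one $U$-variable and one $Z$-variable for each component of $K$. The equivalence respects $M$ and the Alexander gradings of $K$.
\end{lemma}

\begin{proof}
Erase the points $z_j$ on $L\setminus K$. This gives an admissible diagram for $K$, in which the points $w_j$ on $L\setminus K$ are free basepoints. Its complex is the one in the statement. Apply Proposition~\ref{prop:known}(a) to this diagram. Over the ring of the remaining variables, the Koszul complex is homotopy equivalent to a free module of rank one, so the free basepoints can be removed. Then apply part (b).
\end{proof}

\begin{lemma}[compare \cite{Blair}]\label{lem:augment}
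A link $K$ having a connected projection with $c\geq1$ crossings is a sublink of a link $L$ having a connected alternating projection with at most $3c$ crossings.
\end{lemma}

\begin{proof}
The projection has $2c$ edges. Call an edge \emph{high} if it passes over at both ends, and \emph{low} if it passes under at both ends. At each corner of a face, one edge passes over and the other under. So the high and low edges alternate around the face, if we ignore the remaining edges.

In each face, join the midpoint of every high edge to the midpoint of the next low edge, by disjoint arcs. These arcs form disjoint circles. The circles cross each high or low edge once, and they meet high and low edges alternately. Let them pass over the high edges and under the low ones. The resulting projection is connected and alternating, and it has at most $2c$ new crossings.
\end{proof}

\section{Tiled grid diagrams of linear size}\label{sec:small}

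In this section \emph{bounded} means bounded by a universal constant. We prove the following.

\begin{proposition}\label{prop:small}
Let $L$ be an oriented link in the one-skeleton of a triangulation of $Y$ with $t$ tetrahedra. Then $(Y,L)$ has a tiled grid diagram with $O(t)$ vertices, which can be constructed in polynomial time.
\end{proposition}

We first find a Heegaard diagram whose rows and columns have bounded size. We then present its surface as a branched cover of the torus, and move the branch points into general position.

By a \emph{cell decomposition} we mean a piecewise linear CW structure in which the boundary sphere of each cell is itself divided into cells, each open one being mapped homeomorphically onto an open cell. In dimension three, we call it \emph{bounded} if the link of each vertex and the boundary sphere of each three-cell have a bounded number of cells.

A \emph{small map} is a connected graph in $S^2$, possibly with loops and multiple edges, whose vertices have degree at most four and whose faces have at most five sides. Sides are counted with multiplicity.

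We use the following \emph{ring subdivision} of an $m$-gon. Join the midpoints of its sides to the vertices of a concentric $m$-gon. As long as the innermost polygon has $r>5$ sides, join every second one of its vertices to the vertices of a concentric $\lceil r/2\rceil$-gon. This produces at most $3m$ faces, each with at most five sides. The interior vertices have degree at most four, and no new edge ends at an original vertex.

\begin{lemma}\label{lem:ball}
A small map $G$ with $f$ faces extends to a bounded cell decomposition of the three-ball with $O(f)$ cells.
\end{lemma}

\begin{proof}
If $f\leq352$, use a single three-cell. Otherwise take a spanning tree of the dual graph; its vertices have degree at most five. Cut its edges one at a time, for as long as this can be done leaving at least $36$ vertices in every piece. A piece that cannot be cut further has a vertex all of whose branches have at most $35$ vertices. So each piece has between $36$ and $176$ vertices.

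Delete the edges of $G$ dual to the edges in these pieces. As they are dual to a forest, the graph stays connected. It now has $f'$ faces, where $3\leq f'\leq f/36$. Repeatedly remove vertices of degree one with their edges, and then erase the vertices of degree two. The result is a graph $G'\subset G$ with $f'$ faces, whose vertices have degree three or four. By Euler's formula it has at most $3f'$ edges. Each of its faces is made of at most $176$ faces of $G$.

Apply the ring subdivision to every face of $G'$. We get a small map $G''\supset G'$ with at most $18f'\leq f/2$ faces. Give the shell $S^2\times[0,1]$ the product cell structure coming from $G'$. Subdivide its outer boundary by $G$ and its inner boundary by $G''$. The shell has $O(f)$ cells, and each of its three-cells has a boundary of bounded size.

Continue inwards, starting from $G''$. The numbers of cells in the successive shells are dominated by a geometric series with sum $O(f)$. A vertex meets at most four edges in its own sphere and at most two radial edges, and each edge meets at most four sides of two-cells. So the links of the vertices are bounded.
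\end{proof}

We use the words vertex, cell, row and column for any Heegaard diagram in which the $\alpha$-circles, and likewise the $\beta$-circles, cut the surface into planar pieces.

\begin{lemma}\label{lem:positive}
In the setting of Proposition~\ref{prop:small}, $Y$ has such a Heegaard diagram $(\Sigma,\boldsymbol\alpha,\boldsymbol\beta)$ with $O(t)$ vertices and with the following properties.
\begin{enumerate}
\item All cells are disks, and each row and each column contains a bounded number of corners of cells.
\item $L$ is isotopic to a union of disjoint simple closed curves in $\Sigma$, which avoids the vertices and meets each cell in at most one arc.
\item The circles can be oriented so that all vertices are positive.
\end{enumerate}
\end{lemma}

\begin{proof}
After two barycentric subdivisions we may assume that the triangulation is simplicial. Consider the dual cell decomposition. Its vertices have degree four, its edges each lie in three two-cells, and its two-cells have $O(t)$ sides in total. Apply the ring subdivision to every two-cell. The boundary of each three-cell then carries a small map $G$. Subdivide that three-cell into a product collar $S^2\times[0,1]$ modelled on $G$, and an inner ball decomposed by Lemma~\ref{lem:ball}. This gives a bounded cell decomposition of $Y$ with $O(t)$ cells.

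The link meets each dual three-cell in at most one arc, which is unknotted. We may take the ends of this arc to be interior vertices of the subdivided two-cells. Replace the arc by an edge path which crosses the collar, follows an embedded path in the inner copy of $G$, and crosses back. This path is also unknotted. So $L$ is isotopic to a subcomplex of the new one-skeleton.

Let $\Sigma$ be the boundary of a regular neighborhood of this one-skeleton. Take an $\alpha$-circle around each edge and a $\beta$-circle in each two-cell. The rows correspond to the zero-cells and the columns to the three-cells. The cells of the diagram are disks, corresponding to the corners of the three-cells. This gives (1). To obtain (2), push $L$ onto $\Sigma$, using in each row a path that visits no cell twice.

For (3) we use a local stabilization, as in \cite{Hempel}. Orient the circles arbitrarily. Take a torus with two parallel horizontal circles $a,a'$ and two parallel vertical circles $d,d'$, meeting in four positive points. At a negative vertex $q\in\alpha\cap\beta$, form the connected sum with this torus, identifying $q$ with $a\cap d$. Since the signs are opposite, we can join $\alpha$ to $a$ and $\beta$ to $d$ compatibly with all orientations. Use the circles $\alpha\#a$, $a'$ and $\beta\#d$, $d'$ in place of $\alpha$ and $\beta$.

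Sliding $\alpha\#a$ over $a'$ and $\beta\#d$ over $d'$ shows that this is equivalent to a stabilization, supported away from $L$. It replaces $q$ by three positive vertices, and each corner at $q$ by three corners. The cells remain disks, and no two rows or columns are merged. Doing this at all negative vertices gives (3) and preserves (1) and (2).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:small}]
Start with the diagram of Lemma~\ref{lem:positive}, whose circles, cells, rows and columns we call \emph{old}. The dual decomposition of $\Sigma$ has one square around each vertex. Identify each square with $[0,1]^2$ so that the $\alpha$-circle runs to the right and the $\beta$-circle runs upwards. By positivity, the squares are glued by translations. We obtain a branched covering
\[
\pi\colon\Sigma\longrightarrow\R^2/\Z^2 .
\]
The old circles are the preimages of the circles $y=\frac12$ and $x=\frac12$. The preimage of the origin consists of the centers of the old cells, and it contains all the ramification points. Put a star at each center. The restriction of $\pi$ to an old row or column has bounded degree.

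We can arrange that $L$ avoids the stars and meets each square in a bounded number of disjoint arcs. Isotope it within $\Sigma$ to a union of horizontal and vertical segments, with a bounded number of corners in each square and some corners on each component. By a small perturbation, make the $y$-coordinates of the horizontal segments distinct from one another and from $0$ and $\frac12$. Do the same for the $x$-coordinates of the vertical segments. Put white and black dots alternately at the corners, as dictated by the orientation of $L$.

We now separate the stars. Let $N$ be a disk about the origin, so small that it misses the circles $x=\frac12$ and $y=\frac12$ and all the horizontal and vertical circles through images of dots. Each component of $\pi^{-1}(N)$ contains one star. On that component, compose $\pi$ with a homeomorphism of $N$ fixing $\partial N$. Choose these homeomorphisms so that the images of the stars have distinct $x$-coordinates and distinct $y$-coordinates. We still denote the resulting branched covering by $\pi$.

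A \emph{horizontal leaf} is a component of the preimage of a horizontal circle. Call it \emph{special} if it contains a marking. A special leaf contains either a single star, or the two dots at the ends of one segment of $L$. The complement of the special horizontal leaves is a union of open annuli, each foliated by closed leaves. Choose one leaf in each annulus; these are the horizontal circles of $\Gamma$. Define the vertical circles in the same way.

Each horizontal leaf is an old $\alpha$-circle or lies in an old row. So the new horizontal circles bound disks in the old $\alpha$-handlebody. The new rows are regular neighborhoods of the special horizontal leaves. Hence they are planar and carry the required markings. The same holds for the vertical circles and the columns. Thus the new circles define the same Heegaard splitting. The segments of $L$ join the dots within the rows and columns, so the diagram represents $(Y,L)$.

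A horizontal leaf that enters one of the vertical annuli crosses it from one side to the other, and conversely. Therefore the special leaves cut $\Sigma$ into rectangles, and the new circles form the dual decomposition. So the cells of $\Gamma$ are disks, one around each intersection point of a special horizontal leaf with a special vertical leaf. Such a cell has $4m$ corners, where $m$ is the local degree of $\pi$ at that point. In particular, every non-square cell contains a star. Distinct markings are distinct intersection points, so they lie in distinct cells. This shows that $\Gamma$ is a tiled grid diagram.

It remains to count. There are $O(t)$ pairs consisting of an old row and an old column that meet. Each old row or column contains a bounded number of markings, and so a bounded number of special leaves. The intersection of a horizontal leaf with a vertical leaf lies in one fiber of $\pi$ within one old row, so it has bounded size. Hence $\Gamma$ has $O(t)$ cells. Its number of vertices is its number of cells minus $\chi(\Sigma)$, and $-\chi(\Sigma)$ is at most the number of old vertices. So $\Gamma$ has $O(t)$ vertices.

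Each step above is an explicit operation on an object of size $O(t)$, and takes polynomial time.
\end{proof}

\section{Proofs of the theorems and their generalizations}\label{sec:proofs}

To apply Section~\ref{sec:algebra} we need admissibility.

\begin{lemma}\label{lem:admissible}
Every tiled grid diagram is admissible.
\end{lemma}

\begin{proof}
Call a cell \emph{distinguished} if it contains a star or a white dot. A row retracts onto a connected graph, with a vertex for each of its cells and an edge for each vertical arc crossing it. Exactly one vertex is distinguished, and all the others have degree two. Each boundary circle of the row traces a closed walk without backtracking in this graph, and such a walk must visit the distinguished vertex. So every horizontal circle borders a distinguished cell on each of its two sides.

Let $D\geq0$ vanish on the distinguished cells, and suppose that $\partial D$ is a linear combination of circles. The multiplicity above a horizontal circle minus the multiplicity below it is constant along that circle. This difference is non-negative where the lower cell is distinguished, and non-positive where the upper cell is. Hence it is zero. The same applies to the vertical circles. So $D$ is constant, and therefore zero.
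\end{proof}

We also use the theorem of Sarkar and Wang \cite[Theorems 3.3 and 3.4]{SW}, in the following form. If a class of Maslov index one has its domain supported on square cells and has a holomorphic representative, then the domain is an empty rectangle. Conversely, an empty rectangle has index one and an odd number of representatives modulo translation. In \cite{SW} the domain is assumed to avoid all the basepoints $w$, but the proofs use this only to ensure that it is supported on bigons and squares.

\begin{proof}[Proof of Theorem~\ref{thm:hat}]
By Lemma~\ref{lem:admissible} and the result just quoted, $(C(\Gamma),\partial)$ is the Floer complex of $\Gamma$ in which disks avoid all the markings. Its homology is the sutured Floer homology of the exterior of $L$, with $2k_i$ meridional sutures on the $i$th torus and with $b$ balls removed. Removing a ball, or adding a pair of parallel sutures on a torus, tensors sutured Floer homology with a two-dimensional space \cite[Proposition 9.14]{Juhasz}, \cite[Proposition 9.2]{Polytope}. This gives the isomorphism. For $Y=S^3$, its graded form follows from Proposition~\ref{prop:known}(a) and (b).

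Proposition~\ref{prop:small} provides a diagram with $v=O(t)$ vertices. A generator is a set of vertices, so there are at most $2^v$ generators. The empty rectangles starting at a given generator can be listed in polynomial time. Gaussian elimination then computes the homology in time $2^{O(t)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:full}]
Regard $\Gamma$ as a diagram $\HH$ in the sense of Section~\ref{sec:algebra}. The complex $\CC'=\CC(\HH)/(P_1,\dots,P_b)$ counts disks avoiding the stars. By the theorem of Sarkar and Wang, these are the empty rectangles with no star. Hence $\CC'/\m=C(\Gamma)$, the maps $\Phi_j$ of Section~\ref{sec:algebra} are those of the introduction, and $\Psi=\sum_i\Psi_i$. By Proposition~\ref{prop:linear},
\begin{equation}\label{eq:linear}
\Bigl(H\otimes R,\ \sum_jU_j\Phi_j+\sum_iZ_i\Psi_i\Bigr)\simeq\CC(\HH_0).
\end{equation}
Set $Z_i=1$ for $i\geq2$. By Lemma~\ref{lem:forget}, we obtain a complex homotopy equivalent to $\CC(K)$ over $\F[U_1,Z_1]$. Setting $Z_1=1$ as well gives the filtered equivalence $C^-(\Gamma,K)\simeq\CFKm(K)$.

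A projection of $L$ with at most $3c$ crossings gives, in polynomial time, a triangulation of $S^3$ with $O(c)$ tetrahedra containing $L$ in its one-skeleton \cite[Section 7]{HLP}. So we may choose $\Gamma$ with $O(c)$ vertices, and then $k=O(c)$. The relative gradings of each generator are found by solving a linear system of size $O(c)$ for a connecting two-chain. Thus the graded space $H$ and the maps $\Phi_j,\Psi_i$ on it are computed in time $2^{O(c)}$.

We must still eliminate the variables $U_2,\dots,U_k$. Put $E=H\otimes\F[U_2,\dots,U_k]$. Our model for $\CC(K)$ is $E\otimes\F[U_1,Z_1]$ with differential $d_0+d_1$, where
\[
d_0=\sum_{j\geq2}U_j\Phi_j+\sum_{i\geq2}\Psi_i,\qquad d_1=U_1\Phi_1+Z_1\Psi_1 .
\]
Grade $E$ by $M-A_1$. Each $U_j$ has degree $-1$ or $-2$, the map $d_0$ has degree $-1$, and $\Phi_1$ and $\Psi_1$ have degree zero. Let $[a,a']$ be the smallest interval containing the degrees of $H$. We make two observations.

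First, $a'-a=O(c)$. Indeed, $\delta$ is constant on $H$, so the degree on $H$ is $A_2+\dots+A_\ell$ plus a constant. There is nothing to prove if $\ell=1$. Otherwise, the graded Euler characteristic of $H$ is $\Delta_L\cdot\prod_i(1-T_i)^{k_i}$ up to a unit, where $\Delta_L(T_1,\dots,T_\ell)$ is the Alexander polynomial \cite{Links}. No cancellation occurs in this Euler characteristic, because $A$ determines $M$ on $H$. Up to a unit, $(1-T_1)\Delta_L$ is a minor of size less than $3c$ in the Fox matrix of a Wirtinger presentation, whose entries are polynomials of degree at most one. Hence $a'-a\leq3c+k$.

Second, $H_*(E,d_0)\cong\HFKa(K)$ is supported in degrees in $[a,a']$. The upper bound is clear. For the lower bound, let $\xi$ be a cycle representing a non-zero class of least degree $r$. Then $U_k\xi=d_0\eta$ for some $\eta$ of degree at most $r$. The class of $\eta$ in $H_*(E/U_kE)$ is non-zero, since the connecting homomorphism sends it to $[\xi]$. The homology of $E/U_kE$ is again finite-dimensional, so we can repeat the argument with the other variables. We find that $H=E/(U_2,\dots,U_k)$ has a non-zero element of degree at most $r$. So $r\geq a$.

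Now choose a graded deformation retraction $(\iota,\rho,h)$ of $(E,d_0)$ onto its homology, with inclusion $\iota$, projection $\rho$ and homotopy $h$. The operator $hd_1$ raises the degree in $E$ by one, and $E$ vanishes above degree $a'$. The homological perturbation lemma therefore applies. It gives the model
\[
\Bigl(\HFKa(K)\otimes\F[U_1,Z_1],\ \ \sum_{n=0}^{a'-a}\rho\, d_1(hd_1)^n\iota\Bigr)
\]
for $\CC(K)$. Finding and evaluating the maps in this formula involves only the part of $E$ in degrees from $a-1$ to $a'$. There are $2^{O(c)}$ monomials of degree $O(c)$ in $k=O(c)$ variables, so this part has dimension $2^{O(c)}$. The whole calculation is linear algebra on spaces of that size, and takes time $2^{O(c)}$.

Finally, set $Z_1=1$. The absolute Alexander grading is fixed by the symmetry of $\HFKa(K)$. The absolute Maslov grading is fixed by requiring the one-dimensional homology at $U_1=0$ to lie in degree zero.
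\end{proof}

\subsection{Other variants}

\begin{theorem}\label{thm:links}
Let $K\subset S^3$ be an oriented link having a connected projection with $c\geq1$ crossings. Let $L\supset K$ be as in Lemma~\ref{lem:augment}, and let $\Gamma$ be a tiled grid diagram of $L$. Filter $C^-(\Gamma,K)$ by the Alexander gradings of all the components of $K$. Up to shifts, it is multi-filtered homotopy equivalent to $\CFLm(K)$. A finitely generated model of $\CFLm(K)$ can be computed in time $2^{O(c)}$.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:forget} to \eqref{eq:linear}. In the elimination step, keep one $U$-variable and one $Z$-variable for each component of $K$, and grade $E$ by $M$ minus the sum of the Alexander gradings of $K$. The entries of the perturbed differential are now polynomials of degree $O(c)$ in $O(c)$ variables, so they have $2^{O(c)}$ terms. The rest of the proof is unchanged.
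\end{proof}

\begin{corollary}
For a knot $K$ with $c$ crossings, the concordance invariant $\Upsilon_K$ of \cite{Upsilon} can be computed in time $2^{O(c)}$. For $p\neq0$ and $q>0$, the graded module $HF^+(S^3_{p/q}(K))$, and hence the correction terms of the surgery, can be computed in time $2^{O(c)}(|p|+q)^{O(1)}$.
\end{corollary}

\begin{proof}
The model above has $2^{O(c)}$ generators. Their Alexander gradings are bounded in absolute value by the genus, and $M-A$ ranges over an interval of length $O(c)$. Since some generator has $M=0$, all the gradings are $O(c)$. The function $\Upsilon_K$ on $[0,2]$ is linear between consecutive rational numbers of denominator $O(c)$, and each of its values is found by linear algebra in this model.

The mapping cone formula of \cite{Rational} expresses $HF^+$ of the surgery through $O(|p|+qc)$ quotient complexes of $\CFKm(K)\otimes\F[U,U^{-1}]$. Its only further input is a homotopy equivalence between two models of $CF^+(S^3)$. This is unique up to homotopy, and can be found by linear algebra. Only a range of gradings of length polynomial in $c$, $|p|$ and $q$ is needed.
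\end{proof}

\section{Examples}\label{sec:examples}

\subsection{The Hopf link}
This example shows how a linear complex produces a term involving both kinds of basepoints. With one pair of basepoints on each component, the complex of the positive Hopf link has four generators, and its differential is
\[
\mathbf b\longmapsto U_1\mathbf a+Z_2\mathbf c,\qquad
\mathbf d\longmapsto U_2\mathbf a+Z_1\mathbf c .
\]
It is linear, as Proposition~\ref{prop:linear} requires. Forget the second component by setting $Z_2=1$, and cancel the arrow from $\mathbf b$ to $\mathbf c$. What remains is
\[
\mathbf d\longmapsto(U_2+U_1Z_1)\,\mathbf a ,
\]
the complex of the unknot with one free basepoint. The term $U_1Z_1$ has been recovered from first-order counts.

\subsection{Sums of trefoils}\label{sec:sharp}
The connected sum of $m$ trefoils has a projection with $c=3m$ crossings, and it lies in the one-skeleton of a triangulation of $S^3$ with $t=O(m)$ tetrahedra. By the K\"unneth formula \cite{Knots}, its knot Floer homology has dimension $3^m$. Every complex whose homology contains this group, and every free model of $\CFKm$, therefore has at least $3^{m}$ generators. Thus the sizes in Theorems~\ref{thm:hat} and~\ref{thm:full} are optimal up to the constant in the exponent. So is the time needed to write down the full complex.

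\end{document}
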